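# Single-Shot Counterdiabatic Quantum Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Digitized counterdiabatic quantum sampling (DCQS) approximates a Boltzmann distribution by reweighting the bitstrings returned by a shallow quantum circuit. It must observe every relevant state, so its shot count grows exponentially with the entropy. We replace reweighting by a classical bias-field iteration and prove that one shot is enough. For any bounded-degree Hamiltonian on $N$ spins and any fixed circuit of constant depth, a single shot attains the accuracy of $M$ reweighted shots, up to an arbitrarily small error. The classical time is polynomial in $N$ and in $W=\max(1,M\mu_{\max})$, where $\mu_{\max}$ is the largest Boltzmann probability. At fixed temperature and bounded couplings, $\mu_{\max}$ is exponentially small. The polynomial does not depend on the temperature, and neither rapid mixing nor knowledge of the output probabilities is assumed. The main tool is a reverse hypercontractive inequality for shallow quantum circuits. On two-dimensional lattices, including the heavy-hex lattice, we reach the same accuracy with no shots, in time $Ne^{O(\sqrt{\ln W})}$. We extend this lattice result to adaptively chosen bias fields. All results are analytical and asymptotic.

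## I. Introduction

Boltzmann sampling is a basic step in statistical physics and probabilistic inference. Markov chain methods, including parallel tempering [1], can become very slow when energy barriers are large. No efficient general method is expected, because the low-temperature limit contains an NP-hard problem [2].

Quantum devices have been proposed as thermal samplers [3] and as sources of Monte Carlo moves [4]. Shallow circuits can produce approximately thermal energy distributions [5]. Algorithms based on coherent decoding have rigorous guarantees for particular random ensembles in a range of temperatures [6].

Hegade et al. [7] introduced DCQS. It runs shallow counterdiabatic circuits with an adaptive bias field and assigns Boltzmann weights to the distinct outcomes. On a 156-qubit heavy-hex spin glass, they reported a saving of three orders of magnitude in samples over parallel tempering, and a factor of about two in runtime. Their method is confined to temperatures at which polynomially many states carry the Boltzmann weight.

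Classical methods set a further benchmark. Exact sampling of the same instance has since been reported [8], and transfer matrices sample any two-dimensional instance in time $2^{O(\sqrt N)}$. Classical substitutes for the counterdiabatic gates have been tested numerically on chains [9]. There are also simulation algorithms for shallow circuits, which estimate output probabilities to additive error or sample strongly peaked outputs [10,11]. They do not resolve the exponentially small probabilities of a state with extensive entropy.

We show that the same circuits can be used far more economically. Suppose that the Boltzmann distribution is at most $W$ times the circuit's output distribution, apart from a mass $\varepsilon$. We turn **one shot** into a source of arbitrarily many Boltzmann samples with mean error $\varepsilon+\delta$, at a classical cost of $\mathrm{poly}(N,W,1/\delta)$ per sample. This hypothesis holds whenever reweighting of that circuit succeeds, with $W$ smaller than the shot count by the exponential of the min-entropy. The result applies at every temperature and on every bounded-degree interaction graph, including graphs of linear treewidth.

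The method repeatedly adds weak noise to the current bitstring and uses the noisy string as a bias field. Mixing theorems for such chains usually need a functional inequality or a decomposition into rapidly mixing components, together with a suitable initial distribution [12]. Here the shallowness of the circuit supplies both the inequality and the initial distribution. We prove that a distribution covered by a shallow circuit has no severe bottleneck between sets of appreciable mass, and that a typical shot leads into its bulk.

We then specialize to two dimensions, where we obtain a fully classical sampler with cost $Ne^{O(\sqrt{\ln W})}$. This is subpolynomial in the number of shots that it replaces. It is also asymptotically faster than the transfer matrix whenever $\ln W=o(N)$.

Section II defines the problem, the sampler, its classical subroutine and the figure of merit. Section III states the results, first for arbitrary connectivity and then for heavy-hex spin glasses. Section IV discusses their limits. The appendices contain the proofs.

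## II. Boltzmann Sampling Problem

Let $E(s)$ be the energy of a classical Hamiltonian on $\mathcal S=\{\pm1\}^N$. Its interaction graph joins two spins when they occur in a common term. We assume that all degrees are at most a constant $\Delta\ge2$. The signs and strengths of the couplings are arbitrary. For $0\le\beta<\infty$, the target is

$$
\mu(s)=\frac{e^{-\beta E(s)}}{\mathcal Z},\qquad \mathcal Z=\sum_s e^{-\beta E(s)} .
$$

We write $d(\cdot,\cdot)$ for total variation distance, $\mathcal D(\cdot\|\cdot)$ for relative entropy, and $\mu_{\max}=\max_s\mu(s)$. Arithmetic operations and evaluations of local Boltzmann factors have unit cost.

### A. Single-shot sampling

#### 1. Sampling method

A circuit prepares $|\psi\rangle=\hat U|0\cdots0\rangle$ on $N$ output qubits and any number of ancillas. Measuring the outputs gives a distribution $p$. Let $L_j$ be the forward light cone of input qubit $j$. We call $p$ **$k$-shallow** if every $L_j$ has at most $k$ qubits and every qubit belongs to at most $k$ of these sets.

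Constant-depth circuits have constant $k$, whatever their connectivity. Independent local gate noise is included by dilation onto ancillas. In particular, the definition covers the first-order counterdiabatic circuits of Ref. [7] with a given bias field and a fixed number of Trotter steps, when the rotations are scheduled in a bounded number of parallel layers.

Let $K(y|x)$ be the channel that flips each bit independently with probability

$$
\eta=\frac1{64\Delta^8}.
$$

We write $(Kg)(x)=\sum_yK(y|x)g(y)$, and denote the noisy versions of $p$ and $\mu$ by $p'$ and $\mu'$. The posterior of a Boltzmann sample, given its noisy version $y$, is a Boltzmann distribution with a bias field:

$$
\mu(s|y)\propto\exp\Big[-\beta E(s)+\tfrac12\ln\tfrac{1-\eta}{\eta}\sum_i y_is_i\Big]. \tag{1}
$$

The sampler has three steps.

1. Run the circuit once, and call the outcome $x_0$.
2. For $t=0,\dots,R$, draw $y_t\sim K(\cdot|x_t)$. Then draw $x_{t+1}$ from an approximation to $\mu(\cdot|y_t)$, using Lemma 2 below.
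3. Return $x_{R+1}$.

Further samples are obtained by repeating steps 2 and 3 from the same $x_0$. Alternating noise and posterior sampling is a known construction, used in denoising autoencoders and proximal samplers [13]. Our contribution is its convergence from a shallow-circuit shot and its implementation at arbitrary temperature.

#### 2. Smoothing of shallow-circuit distributions

Convergence rests on the following inequality, proved in Appendix A.

**Lemma 1 (reverse hypercontractivity).** *Let $p$ be $k$-shallow and put $\lambda=\eta^{5k}/(2k4^k)$. Every nonzero function $g:\mathcal S\to[0,1]$ satisfies*

$$
\mathbb E_p\big[(Kg)^{-\lambda}\big]\le\big(\mathbb E_{p'}g\big)^{-9}.
$$

Put $c=10/\lambda$. For $0<a<1$, Markov's inequality gives

$$
\mathbb E_{p'}g\ge a\quad\Longrightarrow\quad p\{x:Kg(x)<a^c\}\le a. \tag{2}
$$

Thus an event that occurs occasionally for the noisy circuit can be reached from almost every individual shot by adding noise alone. The constants do not depend on $N$.

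Reverse hypercontractivity is classical for product measures [14]. Shallow circuits are known to concentrate Lipschitz observables on the scale $\sqrt N$ [15]. Applied to $\ln Kg$, those bounds would lose a factor $e^{O(\sqrt N)}$ in Eq. (2).

### B. Classical sampling with a bias field

The field in Eq. (1) is fixed, while the interactions $\beta E$ can be arbitrarily strong. A strong-field mixing argument therefore does not apply. We use instead the fact that $y$ is typically close to an equilibrium configuration.

**Lemma 2 (posterior sampling).** *For every $0<\zeta<1$ there is a classical sampler $\widehat\mu(\cdot|y)$ with*

$$
\mathbb E_{y\sim\mu'}\,d\big(\widehat\mu(\cdot|y),\mu(\cdot|y)\big)\le\zeta .
$$

*Its running time is a polynomial in $N/\zeta$ that depends only on $\Delta$.*

Zhang and Gopalakrishnan showed that weak noise on a Gibbs state can be reversed on regions of logarithmic radius [16]. On an expander, such a region contains polynomially many spins, so locality alone does not give polynomial time. Appendix B uses connected sets of logarithmic *size*. It combines the swapping of disagreement clusters [17] with linear programs for Gibbs marginals, in the spirit of Refs. [18,19].

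### C. Figure of merit

For $W\ge1$, we measure the quality of a circuit by its uncovered Boltzmann mass, also known as the hockey-stick divergence:

$$
\varepsilon_W(p)=\sum_s\big(\mu(s)-Wp(s)\big)_+ .
$$

For every $g:\mathcal S\to[0,1]$,

$$
\mathbb E_\mu g\le W\,\mathbb E_pg+\varepsilon_W(p). \tag{3}
$$

Applying this to $Kg$ gives the same bound for $\mu'$ and $p'$.

This quantity bounds the performance of reweighting. Let $\tilde{\mathcal S}$ be the set of observed states, and let $\tilde\mu$ be $\mu$ conditioned on that set. As shown in Ref. [7],

$$
d(\tilde\mu,\mu)=1-\tilde{\mathcal Z}/\mathcal Z=1-\mu(\tilde{\mathcal S}),
$$

where $\tilde{\mathcal Z}$ is the partition sum over $\tilde{\mathcal S}$. For $M$ independent shots, the inequality $(1-p)^M\ge(1-Mp)_+$ gives

$$
\mathbb E\,d(\tilde\mu,\mu)=\sum_s\mu(s)\big(1-p(s)\big)^M\ge\varepsilon_W(p),
\qquad W=\max(1,M\mu_{\max}). \tag{4}
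$$

Suppose that one spin flip changes the energy by at most $B$. Every conditional single-spin probability is then at most $(1+e^{-\beta B})^{-1}$, so

$$
\mu_{\max}\le(1+e^{-\beta B})^{-N},\qquad d(\tilde\mu,\mu)\ge1-M\mu_{\max}. \tag{5}
$$

At fixed temperature, reweighting therefore needs $e^{\Omega(N)}$ shots. This is true even for a perfect circuit, for which $\varepsilon_1=0$.

## III. Results

### A. One shot for arbitrary connectivity

**Theorem 1.** *Let the interaction graph have degree at most $\Delta$, and let $p$ be $k$-shallow. Given $W\ge1$ and $0<\delta\le1/2$, the parameters $R$ and $\zeta$ can be chosen so that the output law $\nu_x$ of the sampler, conditioned on the shot $x$, satisfies*

$$
\mathbb E_{x\sim p}\,d(\nu_x,\mu)\le\varepsilon_W(p)+\delta .
$$

*Each sample takes classical time $(NW/\delta)^{O(1)}$, with constants depending only on $\Delta$ and $k$. The classical computation needs no description of the circuit beyond the bound $k$.*

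The proof is in Appendix C. Together with Eq. (4), the theorem gives a comparison on every instance.

**Corollary 1.** *For every such Hamiltonian and circuit, every temperature and every $M$, the choice $W=\max(1,M\mu_{\max})$ gives*

$$
\underbrace{\mathbb E\,d(\nu_x,\mu)}_{\text{one shot}}\le\underbrace{\mathbb E\,d(\tilde\mu,\mu)}_{M\text{ shots}}+\delta .
$$

Suppose that a circuit covers $\mu$ with polynomial $W$, at fixed temperature and bounded couplings. Our total cost is then polynomial, whereas Eq. (5) forces exponentially many reweighted shots. The raw output need not be close to thermal, since $d(p,\mu)$ may be as large as $1-1/W$ even when $\varepsilon_W=0$.

The dependence on $W$ rather than $M$ is the substance of the theorem. A time bound $M^{O(1)}$ is elementary. The output bits split into a constant number $\chi$ of classes of independent bits [10,11], so their marginals satisfy $\prod_ip_i(s_i)\ge p(s)^\chi$. Independent coin flips then find the same states with polynomial overhead, but they still pay for the entropy. Importance sampling avoids that payment [20], but requires the values $p(s)$.

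The theorem also tolerates a small constant rate of readout error. Suppose that bits are misread independently, with known probabilities $e_+,e_-\le\eta$ for the two input values. Put $v=(1-2\eta)/(1-e_+-e_-)$. Output $+1$ with probability $1-\eta+e_+v$ after reading $+1$, and with probability $\eta-e_-v$ after reading $-1$. The combined channel is exactly $K$, so its output can serve as $y_0$. The bound then holds with the $\varepsilon_W$ of the error-free measurement.

### B. Higher-order spin glasses on the heavy-hex lattice

We now place the spins at distinct points of $\mathbb Z^2$ and require the interactions to have bounded range. We call a circuit a *lattice circuit* if it has bounded depth, gates of bounded range and a bounded number of ancillas per site. This setting includes the three-body heavy-hex Hamiltonians of Ref. [7] at every system size.

#### 1. Comparison for given circuits

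The next result allows several circuits, since DCQS pools the outcomes of its iterations.

**Theorem 2.** *Let $p_1,\dots,p_n$ be the output distributions of given lattice circuits, and let $\bar p$ be their average. Given $W\ge1$ and $0<\delta\le1/2$, a classical algorithm samples $\mu$ within total variation distance $\varepsilon_W(\bar p)+\delta$ in time*

$$
\frac{n^2N}{\delta}\exp\!\Big[O\big(\sqrt{\ln(W/\delta)}\big)\Big].
$$

*The constants do not depend on the temperature or the coupling strengths.*

The algorithm samples the circuit on widely spaced narrow bands and sums exactly over the spins between them. Among $\ell$ placements of the bands, one typically carries only an $\ell$th root of the mismatch. Appendix D gives the proof. It adapts Baker's shifting technique [21] to likelihood ratios, and uses the one-dimensional structure of shallow circuits on strips, as in Ref. [22].

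For one circuit and fixed $\delta$, the costs compare as follows, with $W$ as in Eq. (4).

| Method | Geometry | Shots | Classical time |
|---|---|---|---|
| Reweighting [7] | bounded degree | $M$ | $O(NM)$ |
| Theorem 1 | bounded degree | $1$ | $(NW)^{O(1)}$ |
| Transfer matrix (exact) | two dimensions | $0$ | $2^{O(\sqrt N)}$ |
| Theorem 2 | two dimensions | $0$ | $Ne^{O(\sqrt{\ln W})}$ |

For polynomial $W$, Theorem 2 runs in time $N^{1+o(1)}$. At the other extreme, the uniform distribution has $\varepsilon_W=0$ for $W=2^N$, which recovers the transfer-matrix scaling. Replacing the exponent by $o(\sqrt{\ln W})$ would therefore give a $2^{o(\sqrt N)}$ sampler for every instance.

#### 2. Runtime comparison with adaptive bias fields

So far the circuits have been given. In DCQS, each of the $n_{\rm iter}$ iterations computes the next bias field from the $n_{\rm cvar}$ lowest-energy outcomes, and this also consumes shots. Appendix E includes them in the comparison.

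**Corollary 2.** *Consider first-order DCQS with lattice circuits, fixed $n_{\rm iter}$, $n_{\rm cvar}$ and bias weight, and couplings from a fixed finite set, such as the Sidon set of Ref. [7]. Allow a fixed number of greedy post-processing sweeps, each visiting the color classes of the interaction graph in a fixed order. If DCQS uses $M$ shots in total, a classical algorithm attains its expected total variation error, up to $\delta$, in time*

$$
(N/\delta)^{O(1)}\,e^{O(\sqrt{\ln M})}.
$$

*The algorithm is not given the bias fields.*

The fixed sweep order is an assumption of this corollary. The experiment in Ref. [7] uses randomly ordered updates, which we do not analyze.

## IV. Conclusions

Reweighting uses a quantum circuit to list the relevant states, and so pays for their number. We have shown that this cost can be removed. On any bounded-degree graph, one shot of a shallow circuit gives the accuracy of any number of reweighted shots. The classical work depends only on the system size, the accuracy and the coverage factor $W$. In two dimensions, the shot can be dropped and the dependence on $W$ becomes subpolynomial.

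These statements have limits. The exponent in Theorem 1 is very large and the tolerated readout rate is very small, so we make no claim about wall-clock time at 156 qubits. We do not show that counterdiabatic circuits achieve polynomial $W$ on typical spin glasses. When they do not, Eq. (4) shows that reweighting them is inefficient as well. Theorem 1 concerns one fixed circuit and does not count the work of choosing it.

Nor do the results establish a quantum advantage. On lattices they strongly restrict the advantage available to this approach. On general graphs, it remains open whether the single shot can be replaced by a classical computation of cost $\mathrm{poly}(N,W)$.

## Appendix A: Proof of Lemma 1

Put $u=Kg$, $f=-\ln u$ and $\kappa=\eta^{-k}$. The case $g\equiv1$ is trivial. Otherwise $0<f<\infty$ everywhere. We bound the local variation of $f$, derive a transport inequality, and integrate it. The last two steps follow the classical route from transport–information inequalities to concentration [23].

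**Local variation.** Let $B_j$ be the set of output qubits in $L_j$, and define

$$
\omega_j(x)=\max\{|f(x')-f(x)|:\ x'=x\text{ outside }B_j\}.
$$

Fix $x$ and put $\nu(y)=K(y|x)g(y)/u(x)$. Since $g\le1$, we have $\mathcal D(\nu\|K(\cdot|x))\le f(x)$. Let $d_j$ and $\mathcal D_j$ be the total variation distance and relative entropy between the marginals of $\nu$ and $K(\cdot|x)$ on $B_j$.

If $x'=x$ outside $B_j$, the ratio $K(y|x')/K(y|x)$ depends only on $y_{B_j}$ and lies in $[1/\kappa,\kappa]$. Its mean is $u(x')/u(x)$ under $\nu$, and $1$ under $K(\cdot|x)$. Hence $|u(x')/u(x)-1|\le\kappa d_j$. Using $|\ln z|\le\kappa|z-1|$ for $z\ge1/\kappa$, we get

$$
\omega_j\le\ln\kappa,\qquad\omega_j\le\kappa^2d_j .
$$

The reference measure $K(\cdot|x)$ is a product. By the chain rule and convexity, $\mathcal D_j$ is at most the sum, over $i\in B_j$, of the chain-rule terms of $\mathcal D(\nu\|K(\cdot|x))$. Each $i$ is counted at most $k$ times, so $\sum_j\mathcal D_j\le kf(x)$. Pinsker's inequality gives

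$$
\sum_j\omega_j(x)^2\le k\kappa^4f(x). \tag{A1}
$$

Regard $f$ and $\omega_j$ as diagonal operators, acting trivially on the ancillas. Suppose that the matrix elements of $\hat M_j$ vanish unless the basis strings $z,z'$ agree outside $L_j$, and that $|\langle z'|\hat M_j|z\rangle|\le\omega_j(z)$. Each row and column then has at most $2^k$ nonzero entries. Cauchy–Schwarz gives $\hat M_j^\dagger\hat M_j\le4^k\omega_j^2$. By Eq. (A1),

$$
\sum_j\hat M_j^\dagger\hat M_j\le A^2f,\qquad A^2=4^kk\kappa^4. \tag{A2}
$$

**Transport inequality.** Define

$$
\hat a_j=\hat U\,|0\rangle\langle1|_j\,\hat U^\dagger,\qquad \hat n=\sum_j\hat a_j^\dagger\hat a_j .
$$

The operator $\hat a_j$ has norm one, is supported on $L_j$ and annihilates $|\psi\rangle$. Evolve any state $|\phi\rangle$ under the Lindblad equation with jump operators $\hat a_j$. Up to conjugation by $\hat U$, this is independent amplitude damping. The state therefore converges to $|\psi\rangle$, and $\langle\hat n\rangle_\tau=e^{-\tau}\langle\hat n\rangle_\phi$.

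Equation (A2) applies to $\hat M_j=[f,\hat a_j]$. Thus

$$
\Big|\frac{d\langle f\rangle_\tau}{d\tau}\Big|
=\Big|\mathrm{Re}\sum_j\langle\hat a_j^\dagger[f,\hat a_j]\rangle_\tau\Big|
\le A\sqrt{\langle\hat n\rangle_\tau\langle f\rangle_\tau}.
$$

Dividing by $2\sqrt{\langle f\rangle_\tau}$ and integrating over $\tau\ge0$ gives

$$
\Big|\sqrt{\langle f\rangle_\phi}-\sqrt{\langle f\rangle_\psi}\Big|\le A\sqrt{\langle\hat n\rangle_\phi}. \tag{A3}
$$

**Exponential moments.** For $|t|\le1$, let $|\phi_t\rangle$ be the normalization of $e^{tf/2}|\psi\rangle$, and put $F(t)=\langle f\rangle_{\phi_t}$. Since $\hat a_j|\psi\rangle=0$,

$$
\hat a_j|\phi_t\rangle=\big(\hat a_j-e^{tf/2}\hat a_je^{-tf/2}\big)|\phi_t\rangle .
$$

The matrix elements of the operator in parentheses are bounded by $|t|\kappa\,\omega_j(z)$. This follows from $|1-e^v|\le|v|e^{|v|}$ and $\omega_j\le\ln\kappa$. Equation (A2) gives $\langle\hat n\rangle_{\phi_t}\le t^2\kappa^2A^2F(t)$, and Eq. (A3) becomes

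$$
\big|\sqrt{F(t)}-\sqrt{F(0)}\big|\le|t|\kappa A^2\sqrt{F(t)} .
$$

We have $\lambda=1/(2\kappa A^2)$. Therefore $\frac49F(0)\le F(t)\le4F(0)$ for $|t|\le\lambda$.

The function $\Lambda(t)=\ln\mathbb E_pe^{tf}$ has derivative $F$ and vanishes at zero. Hence

$$
\Lambda(\lambda)\le4\lambda F(0)\le-9\Lambda(-\lambda).
$$

This says that $\mathbb E_pu^{-\lambda}\le(\mathbb E_pu^\lambda)^{-9}$. The lemma follows from $u^\lambda\ge u$ and $\mathbb E_pu=\mathbb E_{p'}g$. ∎

## Appendix B: Proof of Lemma 2

Put $r=\lceil\log_2(3N/\zeta)\rceil$ and $\xi=(2\Delta^2)^{-r}$. We sample the spins in order. Given $y$ and $s_1,\dots,s_{i-1}$, let $\pi$ be the exact posterior of the remaining spins.

Connectivity and the outer boundary $\partial C$ refer to the graph induced on $\{i,\dots,N\}$. A *cluster* is a connected set containing $i$. A cluster of size $j$ is traced by a walk of length $2(j-1)$ from $i$, so there are at most $\Delta^{2r}$ clusters of size at most $r$. We write $\sigma^C$ for $\sigma$ with the spins in $C$ flipped. A configuration on a cluster of size $r$ is *heavy* if it differs from $y$ in at least $r/2$ places.

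**The linear program.** The unknowns are probability distributions $q_A$ on $\{\pm1\}^A$, one for each cluster $A$ of size at most $(\Delta+1)r$. There are three kinds of constraints.

1. If $A\subset A'$, then $q_A$ is the marginal of $q_{A'}$.
2. If $|C|=r$, then $q_C(\text{heavy})\le\xi$.
3. If $|C|<r$, $A=C\cup\partial C$ and $\sigma\in\{\pm1\}^A$, then
$$
\big|\tilde\rho\,q_A(\sigma^C)-(1-\tilde\rho)\,q_A(\sigma)\big|\le\xi .
$$

In constraint 3, $\tilde\rho$ is a rational approximation, within $\xi$, to

$$
\rho=\frac{\pi_A(\sigma)}{\pi_A(\sigma)+\pi_A(\sigma^C)} .
$$

The number $\rho$ is computable from Eq. (1), because every term touching $C$ involves only $A$ and spins that are already fixed. The program has size $2^{O(r)}$ and coefficients of $O(r)$ bits, so it can be solved in time polynomial in $N/\zeta$. We draw $s_i$ from $q_{\{i\}}$ for some feasible solution. If there is none, we set $s_i=+1$.

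**Feasibility.** Call the pair $(y,s_{<i})$ *good* if $\pi_C(\text{heavy})\le\xi$ for every cluster of size $r$. For a good pair, the marginals of $\pi$ are feasible.

Draw $s\sim\mu$ and $y\sim K(\cdot|s)$. The mean of $\pi_C(\text{heavy})$ is the probability that the noise flips at least half of $C$, which is at most $2^r\eta^{r/2}$. By Markov's inequality and a union bound, the pair fails to be good with probability at most

$$
\Delta^{2r}\,2^r\eta^{r/2}/\xi=(4\Delta^4\sqrt\eta)^r=2^{-r}.
$$

**Accuracy.** Fix a good pair and any feasible $q$. We build a decision tree that reveals two configurations $\sigma,\sigma'$, starting at site $i$. Let $C$ be the set of revealed sites at which they disagree. While $|C|<r$ and $C$ has an unrevealed neighbor, reveal the least such neighbor.

The revealed set $A$ is always a cluster of size at most $(\Delta+1)r$. Give each node the weight $\pi_A(\sigma)q_A(\sigma')$. By constraint 1, this is the sum of the weights of its children. Hence $\pi_{\{i\}}(+1)-q_{\{i\}}(+1)$ is the sum over leaves of the weight times $(\sigma_i-\sigma_i')/2$. Leaves with $C=\varnothing$ contribute zero.

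If $1\le|C|<r$, the leaves with disagreement set $C$ are exactly the pairs $(\sigma,\sigma^C)$ on $A=C\cup\partial C$. Their contribution is

$$
\sum_{\sigma:\,\sigma_i=+1}\big[\pi_A(\sigma)+\pi_A(\sigma^C)\big]\big[\rho\,q_A(\sigma^C)-(1-\rho)\,q_A(\sigma)\big].
$$

By constraint 3 and $|\rho-\tilde\rho|\le\xi$, its absolute value is at most $2\xi$.

If $|C|=r$, the set $C$ determines the course of the exploration. The corresponding leaves have total weight at most $\sum_\sigma\pi_C(\sigma)q_C(-\sigma)$. At least one of $\sigma$ and $-\sigma$ is heavy, so this is also at most $2\xi$.

The error in the marginal is thus at most $2\xi\Delta^{2r}=2\cdot2^{-r}$. Including the pairs that are not good, the mean error per spin is at most $3\cdot2^{-r}$. Coupling the exact and approximate samplers until their first disagreement gives a total error of at most $3N2^{-r}\le\zeta$. ∎

## Appendix C: Proof of Theorem 1

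Write $\varepsilon=\varepsilon_W(p)$. We may assume $\varepsilon\le1-\delta$, since the claim is otherwise trivial. With $c$ as in Eq. (2), choose

$$
a=\frac{\delta}{5W},\qquad\theta=a^c,\qquad R=\Big\lceil\frac{2N}{a^4\theta^4}\Big\rceil,\qquad b=\frac a{R+1},\qquad\zeta=ab^c .
$$

Both $R$ and $1/\zeta$ are polynomial in $NW/\delta$. Lemma 2 gives the stated running time.

We first analyze the chain with exact posterior sampling. The strings $y_t$ then form a Markov chain with transition operator $P$ and stationary law $\mu'$. Let $Q_y$ be the law of $y_R$ given $y_0=y$. A *neighboring pair* $(y,y')$ is obtained by drawing $s\sim\mu$ and applying $K$ to it twice, independently.

**Step 1: there is no bottleneck.** Let $A\subset\mathcal S$ satisfy $a\le p'(A)\le1-a$, and put $u=K1_A$. Apply Eq. (2) to $A$ and to its complement. The set on which $\min(u,1-u)<\theta$ has $p$-mass at most $2a$. By Eq. (3), its $\mu$-mass is at most $\varepsilon+2Wa\le1-\delta/2$. For a neighboring pair, therefore,

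$$
\Pr(y\in A,\ y'\notin A)=\mathbb E_\mu[u(1-u)]\ge\delta\theta^2/2. \tag{C1}
$$

**Step 2: neighboring strings have similar futures.** We use an entropy argument of the kind found in Ref. [24]. Run the chain in stationarity, and let $I_t$ be the mutual information $I(y_0;y_t)$. Stationarity and the Markov property give

$$
I_t-I_{t+1}=I(y_1;y_{t+1}\mid y_0).
$$

By data processing, these differences are nonincreasing in $t$. Since $I_0\le N$, we have $I_R-I_{R+1}\le N/R$.

Let $s$ be the configuration drawn between $y_0$ and $y_1$. Then

$$
I(y_1;y_{R+1}\mid s)=I_R-I(s;y_{R+1})\le I_R-I_{R+1}\le N/R .
$$

The left side is the mean relative entropy of $Q_{y_1}$ with respect to $\sum_yK(y|s)Q_y$. Pinsker's inequality and the triangle inequality give, for a neighboring pair,

$$
\mathbb E\,d(Q_y,Q_{y'})\le\sqrt{2N/R}\le a^2\theta^2. \tag{C2}
$$

**Step 3: almost all shots have the same future.** We couple all the laws $Q_y$ by correlated sampling [25]. Draw a common sequence of independent uniform points $(z_j,v_j)\in\mathcal S\times[0,1]$. Let $X_y$ be the first $z_j$ with $v_j\le Q_y(z_j)$. Then $X_y\sim Q_y$, and

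$$
\Pr(X_y\ne X_{y'})\le1-\frac{\sum_z\min(Q_y(z),Q_{y'}(z))}{\sum_z\max(Q_y(z),Q_{y'}(z))}\le2\,d(Q_y,Q_{y'}).
$$

Each realization partitions $\mathcal S$ into level sets of the map $y\mapsto X_y$. Suppose that no level set has $p'$-mass above $1-a$. Since $a\le1/3$, some union of level sets then has mass in $[a,1-a]$. By Eq. (C1), this realization separates a neighboring pair with probability at least $\delta\theta^2/2$. By Eq. (C2) and Markov's inequality, such realizations have probability at most $4a^2/\delta\le a$.

Let $X_*$ be the value on a level set of largest $p'$-mass, and let $Q_*$ be its law. For an independent $y\sim p'$, we have shown that $\Pr(X_y\ne X_*)\le2a$. Hence

$$
\mathbb E_{y\sim p'}\,d(Q_y,Q_*)\le2a .
$$

Stationarity gives $\mu'=\mathbb E_{y\sim\mu'}Q_y$. By convexity and Eq. (3),

$$
d(\mu',Q_*)\le\mathbb E_{y\sim\mu'}\,d(Q_y,Q_*)\le\varepsilon+2Wa .
$$

Consequently,

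$$
\mathbb E_{y\sim p'}\,d(Q_y,\mu')\le\varepsilon+2Wa+2a\le\varepsilon+4\delta/5. \tag{C3}
$$

The final posterior step maps $\mu'$ to $\mu$ and cannot increase the distance.

**Step 4: approximate posterior sampling.** Let $e(y)=d(\widehat\mu(\cdot|y),\mu(\cdot|y))$, and put $g=P^te$. Stationarity and Lemma 2 give $\mathbb E_{\mu'}g\le\zeta$.

Suppose that $\mathbb E_{p'}g\ge b$. Equations (2) and (3) then show that $Kg\ge b^c$ on a set of $\mu$-mass at least $1-\varepsilon-Wb\ge\delta/2$. This gives $\mathbb E_{\mu'}g\ge\delta b^c/2>\zeta$, a contradiction.

Thus $\mathbb E\,e(y_t)<b$ at every step of the exact chain started from $p'$. Couple the implemented chain to it until their first disagreement. The probability of any disagreement is at most $(R+1)b=a\le\delta/5$. Together with Eq. (C3), this proves the bound conditioned on $y_0$. Convexity gives it conditioned on $x_0$. ∎

## Appendix D: Proof of Theorem 2

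**Bands.** Divide the columns of the lattice into consecutive bands of equal, constant width. Choose the width so that no term contains spins on both sides of a band, and so that distinct even-numbered bands have disjoint backward light cones. The even bands are then mutually independent under each $p_j$.

Put $\ell=\lceil\sqrt{\ln(9W/\delta^2)}\rceil$. For $m=0,\dots,\ell-1$, let $F_m$ be the union of the bands with index congruent to $2m$ modulo $2\ell$, and let $F=\bigcup_mF_m$. Subscripts $m$ and $F$ denote restrictions and marginals on these sets. In particular, $p_{j,F}=\prod_mp_{j,m}$.

The backward light cone of a band is a strip of bounded width. Its state is a matrix product state of bounded bond dimension. We can therefore sample and evaluate $p_{j,m}$ in time $O(N)$.

Fixing $s_m$ splits the remaining spins into noninteracting strips of width $O(\ell)$. In time $N2^{O(\ell)}$, transfer matrices sample $\mu(\cdot|s_m)$ and compute

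$$
\mathcal Z_m(s_m)=\sum_{s':\,s'_m=s_m}e^{-\beta E(s')} .
$$

**Algorithm.** Draw $n_{\rm prop}$ independent proposals from

$$
q(s)=\frac1{n\ell}\sum_{j,m}p_{j,m}(s_m)\,\mu(s|s_m).
$$

Return one of them with probability proportional to

$$
v(s)=\frac{\mu(s)}{q(s)}=\frac{n\ell}{\mathcal Z}\Big[\sum_{j,m}\frac{p_{j,m}(s_m)}{\mathcal Z_m(s_m)}\Big]^{-1}.
$$

The unknown factor $\mathcal Z$ cancels.

**Size of the weights.** Draw $s\sim\mu$. The event $\mu_F>(3W/\delta)\bar p_F$ has $\bar p$-mass at most $\delta/(3W)$. By Eq. (3), its $\mu$-mass is at most $\varepsilon_W(\bar p)+\delta/3$.

The ratio $\prod_m\mu_m/\mu_F$ has mean one under $\mu$. It therefore exceeds $3/\delta$ with probability at most $\delta/3$.

Outside these two events, choose $j$ with $p_{j,F}(s_F)\ge\bar p_F(s_F)$. Then

$$
\prod_m\frac{\mu_m(s_m)}{p_{j,m}(s_m)}\le\frac{9W}{\delta^2}.
$$

Some factor is at most the $\ell$th root of the right side. Hence

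$$
v(s)\le V:=n\ell\,(9W/\delta^2)^{1/\ell}\le n\ell e^{\ell}.
$$

**Error and cost.** Since $\mathbb E_qv\le1$, Jensen's inequality shows that a state with $q(s)>0$ is returned with probability at least

$$
\frac{n_{\rm prop}\,\mu(s)}{v(s)+n_{\rm prop}-1}\ge\mu(s)\Big(1-\frac{v(s)}{n_{\rm prop}}\Big).
$$

The total variation error is thus at most $\mu\{v>V\}+V/n_{\rm prop}$. Taking $n_{\rm prop}=\lceil3V/\delta\rceil$ bounds it by $\varepsilon_W(\bar p)+\delta$. Each proposal and its weight cost $nN2^{O(\ell)}$ operations, which gives the stated time. ∎

## Appendix E: Proof of Corollary 2

Two features of DCQS are nonlocal: the first-order counterdiabatic coefficient $\alpha_1$, and the selection of low-energy shots. We enumerate the first and remove the second by a union bound.

**The coefficient.** In the notation of Ref. [7],

$$
\alpha_1=-\frac{\mathrm{Tr}\,\hat{\mathcal O}_1^\dagger\hat{\mathcal O}_1}{\mathrm{Tr}\,\hat{\mathcal O}_2^\dagger\hat{\mathcal O}_2},
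$$

where $\hat{\mathcal O}_1$ and $\hat{\mathcal O}_2$ are the first two nested commutators of the interpolating Hamiltonian with its derivative. Each bias component is, up to sign, an average of $n_{\rm cvar}$ spins, so it takes finitely many values. At each of the fixed Trotter times, both operators therefore have $O(N)$ Pauli coefficients drawn from a fixed finite set. The traces are determined by the multiplicities of these values. All possible sequences of coefficients over the whole protocol thus lie in an enumerable set of size $N^{O(1)}$.

**Blind runs.** A *blind run* is specified by such a sequence, a final iteration and a stopping point in the post-processing. The stopping point may include a trial flip.

In each earlier iteration, the blind run takes exactly $n_{\rm cvar}$ shots. It applies the prescribed sweeps and computes the next bias field from all of them, without selection. In the final iteration, it takes one shot and outputs its state at the stopping point.

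There are $n=N^{O(1)}$ blind runs. Each is a lattice circuit. Indeed, it uses a bounded number of copies of the register, its sweeps have bounded depth, and its feedback is local. The intermediate measurements can be deferred by using the measured bits as controls. Let $p_1,\dots,p_n$ be the output distributions.

**Domination.** Suppose that DCQS places $s$ in $\tilde{\mathcal S}$. Record the coefficients used, the indices of the shots selected in earlier iterations, the index of the shot that led to $s$, and the stopping point. Each blind run corresponds to at most $M_*=M^{n_{\rm cvar}n_{\rm iter}}$ choices of indices.

Fix such a record. Conditioned on a past consistent with it, the shots with the prescribed indices are independent draws from the same circuit as in the blind run. Dropping the requirements that they are selected and that the later coefficients match can only increase the probability. The record therefore occurs and produces $s$ with probability at most the corresponding $p_j(s)$. Summing over records gives

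$$
\Pr(s\in\tilde{\mathcal S})\le nM_*\,\bar p(s).
$$

With $W=nM_*$, and using $\mu(s)\le1$,

$$
\mathbb E\,d(\tilde\mu,\mu)\ge\sum_s\mu(s)\big(1-W\bar p(s)\big)_+\ge\varepsilon_W(\bar p).
$$

Since $\ln W=O(\ln N+\ln M)$, Theorem 2 gives the claimed error and running time. ∎

## References

[1] K. Hukushima and K. Nemoto, J. Phys. Soc. Jpn. **65**, 1604 (1996).

[2] F. Barahona, J. Phys. A **15**, 3241 (1982).

[3] M. Vuffray, C. Coffrin, Y. A. Kharkov, and A. Y. Lokhov, PRX Quantum **3**, 020317 (2022).

[4] D. Layden et al., Nature **619**, 282 (2023).

[5] P. Díez-Valle, D. Porras, and J. J. García-Ripoll, arXiv:2201.03358.

[6] L. Zhou, N. Shutty, M. Sellke, and S. P. Jordan, arXiv:2609.40345; S. P. Jordan, Q. T. Nguyen, and L. Zhou, arXiv:2611.10283.

[7] N. N. Hegade et al., *Digitized counterdiabatic quantum sampling*, arXiv:2510.26735.

[8] S. Senge, arXiv:2612.01141, Sec. 10.35.2.

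[9] G. Hellstern, arXiv:2612.48077.

[10] S. Bravyi, D. Gosset, and Y. Liu, *Classical simulation of peaked shallow quantum circuits*, STOC (2024).

[11] M. Coudron, M. J. Gullans, J. Nelson, J. Rajakumar, and S. J. S. Tan, arXiv:2610.02146.

[12] B. Huang, S. Mohanty, A. Rajaraman, and D. X. Wu, arXiv:2411.09075; F. Koehler, H. Lee, and T.-D. Vuong, arXiv:2411.09117.

[13] Y. Bengio, L. Yao, G. Alain, and P. Vincent, *Generalized denoising auto-encoders as generative models*, NeurIPS (2013); Y. T. Lee, R. Shen, and K. Tian, *Structured logconcave sampling with a restricted Gaussian oracle*, COLT (2021).

[14] C. Borell, Math. Z. **180**, 225 (1982); E. Mossel, K. Oleszkiewicz, and A. Sen, Geom. Funct. Anal. **23**, 1062 (2013).

[15] G. De Palma, M. Marvian, C. Rouzé, and D. Stilck França, arXiv:2204.03455; A. Anshu and T. Metger, arXiv:2209.02715.

[16] Y. F. Zhang and S. Gopalakrishnan, arXiv:2511.01976.

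[17] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).

[18] A. Moitra, J. ACM **66**, 10 (2019); X. Chen, W. Feng, H. Guo, X. Zhang, and Z. Zou, arXiv:2410.23225.

[19] M. Cho and X. Sun, arXiv:2309.01016; H. Fawzi and O. Fawzi, arXiv:2506.06125.

[20] S. Chatterjee and P. Diaconis, Ann. Appl. Probab. **28**, 1099 (2018).

[21] B. S. Baker, J. ACM **41**, 153 (1994).

[22] S. Bravyi, D. Gosset, and R. Movassagh, Nat. Phys. **17**, 337 (2021).

[23] A. Guillin, C. Léonard, L. Wu, and N. Yao, Probab. Theory Relat. Fields **144**, 669 (2009).

[24] I. Benjamini, H. Duminil-Copin, G. Kozma, and A. Yadin, Ann. Probab. **43**, 2332 (2015).

[25] J. Kleinberg and É. Tardos, J. ACM **49**, 616 (2002).
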